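\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MCP}{\mathrm{MCP}}

\title[A short proof of the sharp MCP for generalized H-type groups]{A short proof of the sharp measure contraction property for generalized H-type Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C17, 53C22, 53C23}
\keywords{Carnot groups, measure contraction property, geodesic dimension, Wirtinger's inequality}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Barilari and Rizzi: a generalized H-type Carnot group of rank $k$ and dimension $n$ has geodesic dimension $k+3(n-k)$, and it satisfies the $\MCP(K,N)$ exactly when $K\leq 0$ and $N\geq k+3(n-k)$. The proof rests on Wirtinger's inequality and on the concavity of the sine. It makes no use of the Pontryagin maximum principle, abnormal curves, conjugate points, or the differential of the exponential map.
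\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The measure contraction property $\MCP(K,N)$ of Ohta \cite{Ohta} and Sturm \cite{Sturm} gives a meaning, on a metric measure space, to the statement that the Ricci curvature is at least $K$ and the dimension is at most $N$. For $K=0$ it asks that a set contracted along geodesics towards a point, with ratio $t$, keeps at least the fraction $t^N$ of its measure.

Its study in sub-Riemannian geometry began with Juillet \cite{Juillet}, who showed that the best exponent $N$ for the Heisenberg group of dimension $2d+1$ is $2d+3$. A finite exponent exists for all ideal Carnot groups, by Rifford \cite{Rifford}, and for all Carnot groups of step $2$, by Badreddine and Rifford \cite{BaRi}. Its optimal value is unknown in most cases.

\subsection{Geodesic dimension and the sharp exponent}

A lower bound for $N$ is the geodesic dimension \cite{ABR,Rizzi}, which is the order at which the measure of a contracted set vanishes as $t\to0$. Rizzi \cite{Rizzi} proved that this bound is attained on Carnot groups of corank $1$, whereas Nicolussi Golo and Zhang \cite{NGZ} found groups of step $2$ on which it is not. The subject of this paper is the following result, which covers both the corank $1$ groups and Kaplan's H-type groups \cite{Kaplan}. The definitions are in Section~\ref{s:prel}.

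\begin{theorem}[Barilari and Rizzi \cite{BR}]\label{t:main}
A generalized H-type Carnot group $(G,d,\mu)$ of rank $k$ and dimension $n$ has geodesic dimension $k+3(n-k)$. It satisfies the $\MCP(K,N)$ if and only if $K\leq 0$ and $N\geq k+3(n-k)$.
\end{theorem}

We give a short and self-contained proof, valid for all such groups, including those with abnormal minimizers.

\subsection{Comparison with the original proof}

The proof in \cite{BR} passes through the optimal synthesis of $G$. It integrates Hamilton's equations, classifies the abnormal curves, and computes the Jacobian of the exponential map by a Schur complement of matrix functions. It then finds the injectivity domain, using the existence of minimizers and the loss of optimality after a conjugate point. The Jacobian is estimated by two differential inequalities. The converse uses a scaling limit and the Bonnet--Myers theorem, and the geodesic dimension is taken from a general formula. We replace these steps by three observations.

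\begin{enumerate}
\item In a rotating frame, the energy of a horizontal curve with given endpoints is a constant plus the action of a harmonic oscillator. Wirtinger's inequality then shows that an explicit curve has less energy than \emph{every} other competitor. This gives existence, uniqueness and a formula for the geodesic to almost every point, all at once.
\item If the horizontal component of the endpoint is kept as a coordinate, the contraction is a triangular map. The only determinant left is that of a rotation times a diagonal matrix, and each factor of the volume distortion is bounded using $\sin(ts)\geq t\sin s$.
\item The contraction of a bounded set lies in a box with $k$ sides of order $t$ and $n-k$ sides of order $t^3$. This gives the geodesic dimension, and the bound on $N$ for every $K$.
\end{enumerate}

The cut times and the abnormal curves, which are also described in \cite{BR}, are not needed for Theorem~\ref{t:main}, and we do not determine them.

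\subsection{Related work}

The coordinates of Section~\ref{s:geod} are not new. On Heisenberg groups they go back to Gaveau \cite{Gaveau} and to Beals, Gaveau and Greiner \cite{BGG}. Li \cite{Li} extended them to groups of step $2$, and determined the distance of generalized H-type groups by means of the heat kernel and operator convexity. Bi and Li \cite{BiLi} use them to estimate volumes of balls. In particular, the statements of Lemmas~\ref{l:coord} and~\ref{l:geod} below are essentially contained in \cite{BR,Li}. Our proof of minimality is the classical sufficiency argument for a Lagrange multiplier, combined with Larmor's rotating frame. It is related to Hurwitz's proof of the isoperimetric inequality, which Haj{\l}asz and Zimmerman \cite{HZ} adapted to geodesics of Heisenberg groups. The two inequalities of Lemma~\ref{l:ineq} are equivalent to those of \cite[Section~7]{BR}, one of which comes from \cite[Lemma~2.6]{Juillet}. The contribution of this paper is the direct route from the definitions to Theorem~\ref{t:main}. None of these works is used in the proof.

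For special cases there are also approaches through optimal transport, in corank $1$ \cite{BKS}, and through sub-Laplacian comparison, for classical H-type structures \cite{BGRV}. They require more machinery and yield further results.

\section{Preliminaries}\label{s:prel}

\subsection{Generalized H-type groups}

Let $G$ be a Carnot group of step $2$ and dimension $n$, with Lie algebra $\mathfrak g_1\oplus\mathfrak g_2$ and a scalar product on each layer. Its rank is $k=\dim\mathfrak g_1$, and we put $m=n-k\geq1$. In exponential coordinates $G=\R^k\times\R^m$, the identity is $e=(0,0)$, the Haar measure $\mu$ is the Lebesgue measure (its normalization plays no role), and
\[
(x,z)\star(x',z')=\bigl(x+x',\,z+z'+\tfrac12[x,x']\bigr).
\]
A Lipschitz curve $(\xi,\zeta):[0,1]\to G$ is \emph{horizontal} if $\dot\zeta=\frac12[\xi,\dot\xi]$ almost everywhere. Its length is $\int_0^1|\dot\xi|\,dt$ and its energy is $\int_0^1|\dot\xi|^2\,dt$. The infimum of the lengths of horizontal curves between two points is their distance $d$. This distance is left-invariant, induces the Euclidean topology, and is multiplied by $c>0$ under the dilation $(x,z)\mapsto(cx,c^2z)$. A \emph{minimizing geodesic} is a length minimizer with constant speed. By the Cauchy--Schwarz inequality, this is the same as a minimizer of the energy with fixed endpoints.

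For $v\in\R^m$, define the skew-symmetric matrix $J_v$ by $J_vx\cdot y=v\cdot[x,y]$.

\begin{definition}[\cite{BR}]
The group $G$ is of \emph{generalized H-type} if, for some symmetric matrix $S\geq0$ with $S\neq0$,
\begin{equation}\label{eq:H}
J_vJ_w+J_wJ_v=-2(v\cdot w)S^2,\qquad\forall v,w\in\R^m.
\end{equation}
\end{definition}

The opposite sign for $J_v$ is used in \cite{BR}, which does not affect \eqref{eq:H}. Rescaling the scalar product of $\mathfrak g_2$ rescales $S$ and leaves $d$ unchanged, so we may assume that
\[
S=\mathrm{diag}(\alpha_1,\dots,\alpha_k),\qquad 0\leq\alpha_1\leq\dots\leq\alpha_k=1.
\]
For a real function $f$, we write $f(S)=\mathrm{diag}(f(\alpha_1),\dots,f(\alpha_k))$. Since $J_v^2=-|v|^2S^2$, each $J_v$ commutes with $S^2$, hence with every $f(S)$. Moreover,
\begin{equation}\label{eq:brackets}
[x,f(S)x]=0,\qquad [x,J_vx]=|Sx|^2v.
\end{equation}
Indeed, for all $w\in\R^m$ we have $J_wx\cdot f(S)x=0$ because $f(S)J_w$ is skew-symmetric, and $J_wx\cdot J_vx=(v\cdot w)|Sx|^2$ by \eqref{eq:H}.

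\subsection{Measure contraction property and geodesic dimension}

We use the definitions of \cite[Section~4]{BR}. By left-invariance it is enough to state them with center $e$. Lemma~\ref{l:geod} will provide an open set $U$ of full measure such that each $p\in U$ is joined to $e$ by a unique minimizing geodesic $t\mapsto\Phi_t(p)$, with $\Phi_0(p)=e$. The \emph{homothety} of ratio $t\in[0,1]$ of a set $\Omega\subset G$ is
\[
\Omega_t:=\Phi_t(\Omega\cap U).
\]
Its measure does not depend on the choice of $U$, see Remark~\ref{r:choice}. Let $s_K(a)$ be $\sin(\sqrt K a)$, $a$, or $\sinh(\sqrt{-K}a)$, according as $K>0$, $K=0$, or $K<0$.

\begin{definition}[Ohta \cite{Ohta}]
Let $N>1$ and $K\in\R$, or $N=1$ and $K\leq0$. The $\MCP(K,N)$ holds if
\begin{equation}\label{eq:MCP}
\mu(\Omega_t)\geq\int_\Omega t\left[\frac{s_K\bigl(t\,d(e,p)/\sqrt{N-1}\bigr)}{s_K\bigl(d(e,p)/\sqrt{N-1}\bigr)}\right]^{N-1}d\mu(p),\qquad\forall t\in[0,1],
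\end{equation}
for each measurable $\Omega$ of finite positive measure. If $K>0$, only subsets of the open ball $B(e,\pi\sqrt{(N-1)/K})$ are considered. If $N=1$, the integrand is $t$.
\end{definition}

\begin{definition}[\cite{ABR,Rizzi}]
The \emph{geodesic dimension} is the infimum of the $s>0$ for which
\begin{equation}\label{eq:Cs}
C_s:=\sup_\Omega\,\limsup_{t\to0^+}\frac{\mu(\Omega_t)}{t^s\mu(\Omega)}
\end{equation}
is infinite. Here $\Omega$ ranges over the bounded measurable sets of positive measure.
\end{definition}

\section{Adapted coordinates and geodesics}\label{s:geod}

For $\theta\in(0,\pi)$ and $t\in[0,1]$, let
\begin{equation}\label{eq:h}
\lambda_t(\theta):=\frac{\sin(t\theta)}{\sin\theta},\qquad h(\theta):=\frac{1}{\sin^2\theta}\int_0^\theta\sin^2s\,ds.
\end{equation}
Both functions extend smoothly to $\theta=0$, with $\lambda_t(0)=t$ and $h(0)=0$. The integral equals $\frac12(\theta-\sin\theta\cos\theta)$, so that
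\begin{equation}\label{eq:h'}
h'(\theta)=\frac{\sin\theta-\theta\cos\theta}{\sin^3\theta}=\frac1{\sin^3\theta}\int_0^\theta s\sin s\,ds>0.
\end{equation}
Thus $h$ increases from $0$ to $+\infty$ on $[0,\pi)$. For $x\in\R^k$ and $r\in[0,\pi)$, set
\[
R(x,r):=\frac12\sum_{i=1}^k\alpha_i\,h(r\alpha_i)\,x_i^2,\qquad
R'(x,r):=\partial_rR(x,r)=\frac12\sum_{i=1}^k\alpha_i^2\,h'(r\alpha_i)\,x_i^2 .
\]
Let $X$ be the set of $x\in\R^k$ with a non-zero component in the eigenspace $\ker(S-\mathrm{Id})$, and
\[
D:=X\times(0,\pi)\times\mathbb S^{m-1},\qquad U:=X\times(\R^m\setminus\{0\}).
\]
The set $U$ is open and has full measure in $G$. We denote by $d\omega$ the surface measure of $\mathbb S^{m-1}$, which is the counting measure if $m=1$.

\begin{lemma}[Coordinates]\label{l:coord}
The map $\Psi(x,r,\omega):=(x,R(x,r)\,\omega)$ is a diffeomorphism from $D$ onto $U$. In these coordinates, $d\mu=R^{m-1}R'\,dx\,dr\,d\omega$.
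\end{lemma}

\begin{proof}
For $x\in X$, the function $R(x,\cdot)$ has positive derivative and maps $(0,\pi)$ onto $(0,+\infty)$. Substitute $|z|=R(x,r)$ in the polar coordinates of $\R^m$.
\end{proof}

Given $r\in(0,\pi)$ and $\omega\in\mathbb S^{m-1}$, consider the matrices
\[
A_t=A_t(r,\omega):=e^{(t-1)rJ_\omega}\lambda_t(rS),\qquad t\in[0,1].
\]
The first factor is a rotation commuting with $S$. Hence $A_tX=X$ for $t>0$ and, for every function $f$,
\begin{equation}\label{eq:A}
\det A_t=\prod_{i=1}^k\lambda_t(r\alpha_i),\qquad
A_tx\cdot f(S)A_tx=\sum_{i=1}^kf(\alpha_i)\,\lambda_t(r\alpha_i)^2\,x_i^2 .
\end{equation}
The next proof uses Wirtinger's inequality \cite[Theorem~257]{HLP}: if $\delta:[0,1]\to\R^k$ is Lipschitz and vanishes at both endpoints, then $\int_0^1|\dot\delta|^2dt\geq\pi^2\int_0^1|\delta|^2dt$.

\begin{lemma}[Geodesics]\label{l:geod}
For each $p=\Psi(x,r,\omega)\in U$ there is exactly one minimizing geodesic from $e$ to $p$, namely
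\begin{equation}\label{eq:geod}
\Phi_t(p)=\Psi(A_tx,tr,\omega),\qquad t\in(0,1].
\end{equation}
Its components $\xi(t)=A_tx$ and $\zeta(t)=R(A_tx,tr)\,\omega$ satisfy
\begin{equation}\label{eq:vertical}
\zeta(t)=\frac r2\left(\int_0^t|S\xi(s)|^2\,ds\right)\omega .
\end{equation}
\end{lemma}

\begin{proof}
The curve $(\xi,\zeta)$ is smooth on $[0,1]$ and joins $e$ to $p$. By \eqref{eq:h} we have
\[
\lambda_t(\theta)^2h(t\theta)=\theta\int_0^t\lambda_s(\theta)^2\,ds,
\]
which, with \eqref{eq:A}, gives \eqref{eq:vertical}. For $t>0$ we have $\dot\xi=rJ_\omega\xi+f_t(S)\xi$, where $f_t(\alpha)=\partial_t\log\lambda_t(r\alpha)$. By \eqref{eq:brackets}, $[\xi,\dot\xi]=r|S\xi|^2\omega=2\dot\zeta$, so the curve is horizontal.

Let $(\tilde\xi,\tilde\zeta)$ be any horizontal curve from $e$ to $p=(x,z)$, and write $\tilde\xi(t)=e^{(t-1)rJ_\omega}\tilde\eta(t)$. Since $J_\omega\tilde\xi\cdot\dot{\tilde\xi}=2\,\omega\cdot\dot{\tilde\zeta}$ and $|J_\omega\tilde\xi|=|S\tilde\eta|$, we have
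\[
|\dot{\tilde\eta}|^2=|\dot{\tilde\xi}-rJ_\omega\tilde\xi|^2=|\dot{\tilde\xi}|^2-4r\,\omega\cdot\dot{\tilde\zeta}+r^2|S\tilde\eta|^2 .
\]
Integrating, we find that the energy is
\[
\int_0^1|\dot{\tilde\xi}|^2\,dt=4r\,\omega\cdot z+Q(\tilde\eta),\qquad
Q(\tilde\eta):=\int_0^1\bigl(|\dot{\tilde\eta}|^2-r^2|S\tilde\eta|^2\bigr)\,dt .
\]
The curve $(\xi,\zeta)$ itself corresponds to $\eta(t)=\lambda_t(rS)x$, which solves $\ddot\eta+r^2S^2\eta=0$. The difference $\delta=\tilde\eta-\eta$ vanishes at both endpoints, so an integration by parts gives $Q(\tilde\eta)=Q(\eta)+Q(\delta)$. By Wirtinger's inequality and $\|S\|=1$,
\[
\int_0^1|\dot{\tilde\xi}|^2\,dt-\int_0^1|\dot\xi|^2\,dt=Q(\delta)\geq(\pi^2-r^2)\int_0^1|\delta|^2\,dt .
\]
The right-hand side is positive unless $\tilde\xi=\xi$, and in that case $\tilde\zeta=\zeta$ by horizontality.
\end{proof}

\begin{rmk}\label{r:choice}
Replacing $U$ by another full-measure set of points with a unique minimizing geodesic changes $\Omega_t$ only by a null set. Indeed, $\Phi_t$ is smooth on $U$, and a unique minimizing geodesic from $e$ to $(x,z)\notin U$ stays in the null set $G\setminus U$. If $z=0$, it is the segment $(tx,0)$. If $x\notin X$, it is fixed by the change of sign on $\ker(S-\mathrm{Id})$, because this map is an isometry of $G$ fixing both endpoints.
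\end{rmk}

\section{Proof of the main result}

We start with the one-variable estimates.

\begin{lemma}\label{l:ineq}
For all $\theta\in[0,\pi)$ and $t\in(0,1]$,
\[
\lambda_t(\theta)\geq t,\qquad\lambda_t(\theta)^2\,h(t\theta)\geq t^3h(\theta),\qquad\lambda_t(\theta)^3\,h'(t\theta)\geq t^3h'(\theta).
\]
\end{lemma}

\begin{proof}
By continuity we may take $\theta>0$. By concavity, $\sin(ts)\geq t\sin s\geq0$ for $s\in[0,\pi]$. This gives the first inequality. It also gives the other two, since by \eqref{eq:h} and \eqref{eq:h'}
\[
\lambda_t(\theta)^2h(t\theta)=\frac{t}{\sin^2\theta}\int_0^\theta\sin^2(ts)\,ds,\qquad
\lambda_t(\theta)^3h'(t\theta)=\frac{t^2}{\sin^3\theta}\int_0^\theta s\sin(ts)\,ds.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Recall that $k+3(n-k)=k+3m$.

\medskip
\textbf{Step 1.} We prove that, for every measurable $\Omega$ and every $t\in(0,1]$,
\begin{equation}\label{eq:lower}
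\mu(\Omega_t)\geq t^{k+3m}\mu(\Omega).
\end{equation}
Let $E=\Psi^{-1}(\Omega\cap U)$. By \eqref{eq:geod}, in the coordinates $\Psi$ the homothety is the map
\[
(x,r,\omega)\mapsto(A_t(r,\omega)\,x,\ tr,\ \omega).
\]
It is injective and block triangular, with Jacobian $t\det A_t$. By Lemma~\ref{l:coord},
\begin{equation}\label{eq:volume}
\mu(\Omega_t)=\int_E t\,R(A_tx,tr)^{m-1}\,R'(A_tx,tr)\det A_t\;dx\,dr\,d\omega .
\end{equation}
By \eqref{eq:A} and Lemma~\ref{l:ineq}, writing $\theta_i=r\alpha_i$, we have
\begin{align*}
R(A_tx,tr)&=\frac12\sum_{i}\alpha_ix_i^2\,\lambda_t(\theta_i)^2h(t\theta_i)\geq t^3R(x,r),\\
R'(A_tx,tr)\det A_t&=\frac12\sum_{i}\alpha_i^2x_i^2\,\lambda_t(\theta_i)^3h'(t\theta_i)\prod_{j\neq i}\lambda_t(\theta_j)\geq t^{k+2}R'(x,r).
\end{align*}
Inserting these bounds in \eqref{eq:volume} gives \eqref{eq:lower}, because $1+3(m-1)+(k+2)=k+3m$.

If $K\leq0$, then $s_K(ta)\leq t\,s_K(a)$ for $a\geq0$ by convexity, so the integrand in \eqref{eq:MCP} is at most $t^N$. Hence the $\MCP(K,N)$ holds whenever $K\leq0$ and $N\geq k+3m$.

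\medskip
\textbf{Step 2.} We prove that the exponent is sharp. Let $\Omega\subset B(e,\rho)$ be measurable. The geodesic $(\xi,\zeta)$ to a point of $\Omega\cap U$ has speed at most $\rho$. Thus $|\xi(t)|\leq\rho t$, and then $|\zeta(t)|\leq\frac\pi6\rho^2t^3$ by \eqref{eq:vertical}. Consequently
\begin{equation}\label{eq:upper}
\mu(\Omega_t)\leq C(\rho)\,t^{k+3m}.
\end{equation}
By \eqref{eq:lower} and \eqref{eq:upper}, the quantity \eqref{eq:Cs} is zero for $s<k+3m$ and infinite for $s>k+3m$. So the geodesic dimension is $k+3m$.

Suppose now that the $\MCP(K,N)$ holds, with $K$ of any sign, and let $\Omega$ be a small ball centered at $e$. As $s_K(a)/a$ has a positive limit at $a=0$, \eqref{eq:MCP} gives $\mu(\Omega_t)\geq c\,t^N$ with $c>0$ independent of $t$. Letting $t\to0$ in \eqref{eq:upper}, we obtain $N\geq k+3m$.

\medskip
\textbf{Step 3.} We exclude $K>0$. Let $N>1$ and $\ell=\pi\sqrt{(N-1)/K}$. Since $U$ is invariant under dilations, it contains a point $p$ with $d(e,p)=\ell$. Consider the non-empty open sets $\Omega=B(e,\ell)\cap B(p,\varepsilon)$, and let $\varepsilon\to0$. The ratio $\mu(\Omega_{1/2})/\mu(\Omega)$ stays bounded, because $\Phi_{1/2}$ is smooth near $p$. On the other hand, for $t=1/2$ the numerator in \eqref{eq:MCP} tends to $\sin(\pi/2)=1$ and the denominator tends to $\sin\pi=0$ from above, uniformly on $\Omega$. So \eqref{eq:MCP} fails for small $\varepsilon$. \qed

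\end{document}
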